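# Cyclic codes of rate tending to one and distance n/(log n)^{o(1)}

Claude

*Autonomous unpublished manuscript*

**Abstract.** Primitive BCH codes of constant rate have distance of order $n/\log n$. In 1974 Berlekamp and Justesen obtained binary cyclic codes with distance of order $n/\sqrt{\log n}$, for rates below $1/2$ and under an unproved hypothesis on primes. We show that no power of $\log n$ needs to be lost. Over every finite field there are cyclic codes with rate tending to $1$ and distance $n/(\log n)^{o(1)}$. The proof is unconditional.

## 1. Introduction

### The problem and previous results

How large can the minimum distance $d$ of a cyclic code of length $n$ and constant rate $R$ be, over a fixed field $\mathbb F_q$? Whether $d=\Omega(n)$ is possible is a question of Assmus, Mattson and Turyn; see [MS, Research Problem 9.2] and [EKL]. To my knowledge, the best previous constructions are the following.

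* Primitive BCH codes give $d=\Omega(n/\log n)$. Berlekamp [Be] showed that in the binary case $d$ is about $2n\ln(1/R)/\log_2 n$.
* Berlekamp and Justesen [BJ] constructed binary cyclic codes with $d\ge(1-2R)\,n/\sqrt{2\log n}$. Their family is infinite provided that $2$ has order $(p-1)/2$ modulo infinitely many primes $p$. This is an Artin-type hypothesis, known under the generalized Riemann hypothesis.

Evra, Kowalski and Lubotzky [EKL] showed that a conjectural uncertainty principle would give linear distance.

Let $\gamma_q(R)$ be the infimum of all $\gamma$ for which there are arbitrarily long cyclic codes over $\mathbb F_q$ with rate at least $R$ and distance at least $n/(\log n)^\gamma$. The constructions above give $\gamma_q(R)\le1$ and, conditionally, $\gamma_2(R)\le 1/2$ for $R<1/2$. We determine this exponent.

**Theorem 1.** For every prime power $q$ and every $\eta>0$ there are an integer $L\ge2$ and, for all large $e$, linear cyclic codes $C_e$ over $\mathbb F_q$ of length $n=q^{L^e}-1$ such that
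$$\frac{\dim C_e}{n}\longrightarrow1\qquad\text{and}\qquad d(C_e)\ge\frac{n}{(\log n)^{\eta}}.$$

Thus $\gamma_q(R)=0$ for all $q$ and all $0<R<1$. Letting $\eta$ tend slowly to $0$ gives the codes in the title.

The theorem does not decide whether linear distance is possible. The proof uses random choices and compactness, and gives no explicit bound on the $o(1)$.

### Method

We start from the idea of Alfarano, Lobillo, Neri and Wachter-Zeh [ALNW], who build on [ZWGB]. One places a cyclic code in a product, reads the defining set from the factors, and combines Roos-type arguments with the multiplicativity of Hamming and sum-rank weights. We apply this with many factors, over a tower of fields as in concatenated cyclic codes [BJ, Je].

A BCH code loses a factor $\log n$ because each zero brings about $\log n$ Frobenius conjugates with it. We split the Frobenius group into steps of prime order $m$ and proceed as follows.

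1. For one step, we prove an inequality between the Hamming support of a space of words and a sum-rank weight of its Fourier transform. It loses an absolute constant instead of a factor $m$ (§3).
2. The inequality multiplies over products. Together with a Roos-type argument, it gives a random defining set that corrects any *fixed* sparse erasure pattern. The number of possible defining sets is bounded independently of the length (§4).
3. The frequencies in earlier factors select which defining sets are used in later factors. This converts "any fixed pattern" into a minimum distance bound (§5).

## 2. Stages and products

Let $\mathbb F$ be an algebraic closure of $\mathbb F_q$, and let $\mu_N\subset\mathbb F$ be the group of $N$-th roots of unity.

A **stage** is a triple $(Q,k,N)$, where $Q$ is a power of $q$ and $N\mid Q^k-1$. We call $k$ its degree and $N$ its length. Its **words** are the functions $c:\mu_N\to\mathbb F_Q$. Put
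$$\hat c(x)=\sum_{y\in\mu_N}c(y)y^x\in\mathbb F_{Q^k}\qquad(x\in\mathbb Z_N).$$
Then $\hat c(Qx)=\hat c(x)^Q$. We write $\operatorname{dens}T=|T|/N$ and $\operatorname{dens}c=\operatorname{dens}(\operatorname{supp}c)$.

A **check set** is any subset $R\subseteq\mathbb Z_N$. Its **cost** is
$$\nu(R)=k|R|/N.$$
The code $C(R)=\{c:\hat c|_R=0\}$ is cyclic and has rate at least $1-\nu(R)$.

We say that $R$ **corrects** $T\subseteq\mu_N$ if no nonzero word of $C(R)$ is supported in $T$. We call $R$ **complete** if it corrects $\mu_N$. This holds exactly when $R$ meets every orbit of $x\mapsto Qx$, and it implies $\nu(R)\ge1$.

We use the BCH bound in its Vandermonde form. If $x$ runs through $|T|$ consecutive terms of a progression with difference prime to $N$, then the functions $y^x$ form a basis of $\mathbb F^T$. In particular, such a progression corrects $T$.

The **product** of stages $(Q,k_1,N_1)$ and $(Q^{k_1},k_2,N_2)$ with $\gcd(N_1,N_2)=1$ is the stage $(Q,k_1k_2,N_1N_2)$. We identify $\mu_{N_1N_2}=\mu_{N_1}\times\mu_{N_2}$ and $\mathbb Z_{N_1N_2}=\mathbb Z_{N_1}\times\mathbb Z_{N_2}$. Longer products are defined by iteration.

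A word $c$ of the product has **rows** $c(\cdot,y)$, for $y\in\mu_{N_2}$, which are words of the first stage. It also has **constituents**
$$c_x(y)=\widehat{c(\cdot,y)}(x)\qquad(x\in\mathbb Z_{N_1}),$$
which are words of the second stage. We have $\hat c(x,x')=\widehat{c_x}(x')$ and $\nu(R\times R')=\nu(R)\nu(R')$.

If $R'$ is complete, then $c\in C(R\times R')$ if and only if all rows of $c$ lie in $C(R)$. Hence products of complete sets are complete. Since $c_x(y)\neq0$ forces row $y$ to be nonzero, every nonzero $c$ satisfies the product bound
$$\operatorname{dens}c\ \ge\ \operatorname{dens}c_x\cdot\min\{\text{density of a nonzero row of }c\}.\tag{1}$$

**Lemma 2.** Consider a product of $j$ stages, an integer $A\ge0$ and a real $p\ge0$. For each stage $i$, let $(R^i_a)_{0\le a\le A}$ be a family of random check sets, the families being independent for different $i$. Suppose that $R^i_a$ corrects each fixed set of density at most $2^{-a}$ with probability at least $1-p$. Then
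$$R=\bigcup_{\substack{0\le a_1,\dots,a_j\le A\\ a_1+\dots+a_j\ge A-2j}}R^1_{a_1}\times\dots\times R^j_{a_j}$$
corrects each fixed set of density at most $2^{-A}$ with probability at least $1-(2A+2)^j2^Ap$.

*Proof.* We use induction on $j$; the case $j=1$ is clear. Let $R'_b$ be the set formed in the same way from stages $2,\dots,j$, with $b$ in place of $A$. Put $b(a)=\max(A-a-2,0)$. Then $R\supseteq R^1_a\times R'_{b(a)}$ for $0\le a\le A$.

Fix $T$ of density at most $2^{-A}$, with rows $T_y\subseteq\mu_{N_1}$. Let $Y_A$ be the set of all row indices. For $0\le a<A$, let
$$Y_a=\{y: R^1_{a+1}\text{ does not correct }T_y\}.$$
The indices $y$ with $\operatorname{dens}T_y>2^{-a-1}$ have density at most $2^{a+1-A}$. By Markov's inequality, the other members of $Y_a$ have density at most $2^{-A}$, except with probability $2^Ap$. Outside that event, $\operatorname{dens}Y_a\le2^{-b(a)}$.

The sets $Y_a$ are independent of the sets $R'_b$. So $R^1_0$ is complete and each $R'_{b(a)}$ corrects $Y_a$, except with probability at most
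$$(A+1)2^Ap\,\bigl(1+(2A+2)^{j-1}\bigr)\le(2A+2)^j2^Ap.$$

Assume these events, and let $c\in C(R)$ be supported in $T$. Suppose its rows outside $Y_a$ vanish, as they do for $a=A$. For $x\in R^1_a$, the constituent $c_x$ is supported in $Y_a$ and lies in $C(R'_{b(a)})$, so it is zero. Thus all rows lie in $C(R^1_a)$. If $a>0$, the rows outside $Y_{a-1}$ therefore vanish. If $a=0$, then $c=0$. Descending induction on $a$ finishes the proof. ∎

## 3. A sum-rank inequality for one level

Let $m$ be an odd prime. A **level** is a stage $(Q,m,N)$ with $N>1$, $m\nmid N$ and $N\mid1+Q+\dots+Q^{m-1}$. "Sufficiently rough" means that all prime factors of $N$ are sufficiently large. This also forces $Q$ to be large.

Let $\mathbb T=(\mathbb R/\mathbb Z)^m$, with the sup-distance $\|\cdot\|$ and the cyclic shift $(S\theta)_i=\theta_{i+1}$. Let $\mathbf 1=(1,\dots,1)$ and $\mathbb T_0=\{\theta:\sum_i\theta_i=0\}$. Define
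$$\theta(x)=(Q^ix/N)_{0\le i<m}\in\mathbb T_0\qquad(x\in\mathbb Z_N),$$
so that $\theta(Qx)=S\theta(x)$.

Given an integer $B$, divide $\mathbb T$ into the $B^m$ standard half-open cubes of side $1/B$. Choose one cube from each $S$-orbit. Let $\mathcal P$ be the family of nonempty preimages of the chosen cubes under $\theta$; we call its members **pieces**. The sets $Q^iP$, for $P\in\mathcal P$, cover $\mathbb Z_N$. Put
$$\kappa=\frac1{m2^{m+2}B},\qquad P^+=P+\{x:\|\theta(x)\|\le\kappa\}.$$

**Lemma 3.** If $B\ge16m^2$ and $N\ge1/\kappa$, then $\sum_{P\in\mathcal P}\nu(P^+)\le3$.

*Proof.* Form the sets $P^+$ for all cubes. Each $x$ lies in at most $2^m$ of them. It lies in just one unless some $\theta_i(x)$ is within $\kappa$ of $\frac1B\mathbb Z$. The proportion of such $x$ is at most $mB(2\kappa+1/N)<2^{-m}$. So the sizes of all these sets sum to at most $2N$. Hence the chosen cubes with orbits of size $m$ contribute at most $2$ to the total cost.

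The remaining cubes are diagonal. An element $x$ lies in $P^+$ for at most two of them. If it lies in one, then $\sum_i\theta_i(x)=0$ gives $\|mx/N\|\le2m/B$. These cubes contribute at most $2m(4m/B+1/N)\le1$. ∎

For an $\mathbb F_q$-space $W$ of words and a set $P$ of frequencies, let
$$\operatorname{rk}_PW=\dim_{\mathbb F_q}\{\hat c|_P:c\in W\}.$$
So $\sum_P\operatorname{rk}_PW$ is the sum-rank weight of the transform of a basis of $W$, with one block for each piece. Dimensions are over $\mathbb F_q$ unless indicated otherwise.

**Proposition 4.** Suppose that $B$ is sufficiently large and the level is sufficiently rough, both in terms of $m$. Let $1/B\le w\le1$. If all words of an $\mathbb F_q$-space $W$ are supported in one set $T$ of density at most $w$, then
$$\dim W\le21\sqrt w\sum_{P\in\mathcal P}\operatorname{rk}_PW.$$

What matters is that the constant $21$ does not depend on $m$. The proof needs two lemmas. Put
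$$h=140m^4,\qquad J=\Bigl[-\frac1{5m},-\frac1{10m}\Bigr].$$
Let $\mathcal D$ be the finite family of $S$-invariant unions of closed cubes of the $1/h$-grid in $\mathbb T$ that are disjoint from the segment $\{\tau\mathbf 1:\tau\in J\}$.

### 3.1 Frobenius-invariant spanning sets

For $\omega\in\mathbb Z_{Q^m-1}$, put $\theta^*(\omega)=\bigl(Q^i\omega/(Q^m-1)\bigr)_{0\le i<m}\in\mathbb T$.

**Lemma 5.** Let $Q$ be large in terms of $m$. Let $U\subseteq\mathbb F_{Q^m}^*$ satisfy $|U|\le wQ^m$, where $w\le1/2$. Then there are $E\subseteq\mathbb Z_{Q^m-1}$ and $D\in\mathcal D$ such that:

* the functions $z^\omega$, for $\omega\in E$, span $\mathbb F^U$;
* $\theta^*(\omega)$ is within $1/Q$ of $D$ for every $\omega\in E$;
* $\operatorname{vol}D\le2w+1/(20m^2)$.

*Proof.* We use a symmetric version of the standard-monomial argument from Gröbner basis theory. For $v\in\mathbb Z_{\ge0}^m$, put $[v]=\sum_iv_iQ^{m-1-i}$, and let $f_v$ be the function $z^{[v]}$ on $U$. Then $f_v^Q=f_{Sv}$.

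Choose $\alpha_0,\dots,\alpha_{m-1}\in(1,1+\frac1{4m})$, linearly independent over $\mathbb Q$. Define
$$H(v)=\max_\pi\sum_i\alpha_{\pi(i)}v_i,$$
the maximum being over all permutations. The function $H$ is subadditive. Also, $H(v)=H(v')$ holds exactly when $v'$ is a rearrangement of $v$.

Let $I$ be the set of $v$ such that $f_v$ is not in the $\mathbb F$-span of $\{f_{v'}:H(v')<H(v)\}$. Raising linear relations to the power $Q$ shows that $I$ is $S$-invariant.

List all $v$ by increasing $H$, breaking ties arbitrarily, and select a basis of $\mathbb F^U$ greedily. Its index set $I_0$ satisfies $I_0\subseteq I$ and $|I_0|=|U|$. We establish three facts.

**(a) Every $v\in I$ has all coordinates below $Q$.** If $v_i\ge Q$, subtract $Q$ from $v_i$ and add $1$ to $v_{i-1}$, with indices modulo $m$. This preserves $f_v$ and lowers $H$.

**(b) Every $v\in I$ has $\sum_iv_i<(m-\frac14)Q$.** The exponents $0,\dots,|U|-1$ already span $\mathbb F^U$. Their digit vectors have first digit below $Q/2$, so their $H$-values are at most $(1+\frac1{4m})(m-\frac12)Q<(m-\frac14)Q$. The same bound therefore holds for $H(v)$, and $H(v)\ge\sum_iv_i$.

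**(c) Let $v,a\in\mathbb Z_{\ge0}^m$ each have distinct coordinates, in the same relative order. If $v+a\in I$, then $v\in I_0$.** Suppose $v\notin I_0$. Then $f_v$ is a combination of functions $f_{v'}$ with $v'\ne v$ and $H(v')\le H(v)$. For each such $v'$,
$$H(v'+a)\le H(v')+H(a)\le H(v)+H(a)=H(v+a).$$
Equality throughout would make $v'$ a rearrangement of $v$ that is ordered like $a$, which forces $v'=v$. So $H(v'+a)<H(v+a)$. Multiplying the relation by $f_a$ gives $v+a\notin I$.

Index the half-open cubes of side $1/h$ in $[0,1)^m$ by $b\in\{0,\dots,h-1\}^m$. Call $b$ *occupied* if its cube meets $I/Q$. Call $b$ *regular* if its coordinates are at least $3$ and differ pairwise by at least $4$. At most $7m^2h^{m-1}$ indices are not regular.

Let $b$ be regular and occupied, with $b_{i_1}<\dots<b_{i_m}$. Define $b'_{i_r}=b_{i_r}-3r$. The coordinates of $b'$ are nonnegative and in the same strict order, so $b\mapsto b'$ is injective.

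Take $v^*\in I$ with $v^*/Q$ in cube $b$, and any integer vector $v$ with $v/Q$ in cube $b'$. Then $a=v^*-v$ satisfies
$$\frac{3r-1}h<\frac{a_{i_r}}Q<\frac{3r+1}h.$$
By (c), $v\in I_0$. For large $Q$, there are at least $\frac12(Q/h)^m$ such vectors $v$. Hence at most $2wh^m$ indices are both regular and occupied.

Let $D\subseteq\mathbb T$ be the union of the closures of the occupied cubes. It is $S$-invariant and has volume at most $2w+7m^2/h=2w+1/(20m^2)$.

By (b), the points of these closed cubes in $[0,1]^m$ have coordinate sum at most $m-\frac14+\frac mh<m-\frac15$. For $\tau\in J$, the point $(1+\tau)\mathbf 1\in(0,1)^m$ has coordinate sum at least $m-\frac15$. Thus $D\in\mathcal D$.

Finally, let $E=\{[v]:v\in I\}$. By (a), $v$ is the base-$Q$ digit vector of $[v]$. Multiplication by $Q$ rotates the digits, so $\theta^*([v])$ is within $1/Q$ of $v/Q$. ∎

### 3.2 Dilations

The next lemma uses the argument of Wiener's lemma on continuous measures. Compare the dilation theorems in [AP].

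**Lemma 6.** There are $\xi>0$ and a finite set $\Lambda\subset\mathbb Z[X]$ of nonzero polynomials of degree at most $m-2$, both depending only on $m$, with the following property. For every Borel probability measure $\rho$ on $\mathbb T_0$ there is $\lambda\in\Lambda$ such that, for all $D\in\mathcal D$,
$$\Pr_{\theta\sim\rho,\ \tau\in J}\bigl[\operatorname{dist}(\lambda(S)\theta+\tau\mathbf 1,D)\le\xi\bigr]\le10\operatorname{vol}D+\frac1{2m^2}.$$
Here $\tau$ is uniform in $J$ and independent of $\theta$.

*Proof.* Put $\epsilon=1/(28m^2)$. For small $\xi$, choose continuous functions $\varphi_D:\mathbb T\to[0,1]$ that equal $1$ within distance $\xi$ of $D$, vanish on $J\mathbf 1$, and have integral at most $\operatorname{vol}D+\epsilon$. On $\mathbb T_0$ define
$$\psi_D(\theta)=\mathbb E_{\tau\in J}\,\varphi_D(\theta+\tau\mathbf 1).$$
Then $\psi_D(0)=0$. The map $(\theta,\tau)\mapsto\theta+\tau\mathbf 1$ carries the uniform probability measure on $\mathbb T_0\times[-1/m,0)$ to that on $\mathbb T$. Since $J$ is one tenth of this interval,
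$$\int_{\mathbb T_0}\psi_D\le10\operatorname{vol}D+10\epsilon.$$

It suffices to find, for each $\rho$, some nonzero $\lambda$ of degree at most $m-2$ with
$$\int\psi_D(\lambda(S)\theta)\,d\rho(\theta)<\int_{\mathbb T_0}\psi_D+4\epsilon\qquad\text{for all }D\in\mathcal D.\tag{2}$$
Indeed, (2) is an open condition on $\rho$ in the weak-* topology, so compactness then gives a finite set $\Lambda$.

Choose the $m-1$ coefficients of $\lambda$ uniformly among the integers in $[-M,M]$, and let $M\to\infty$.

Fix finitely many atoms of $\rho$ that carry all but $\epsilon$ of its atomic mass. By the pigeonhole principle, with probability bounded away from $0$, the map $\lambda(S)$ sends all of them into any prescribed neighbourhood of $0$. For a small enough neighbourhood, the atomic part then contributes at most $2\epsilon$ to the left side of (2).

Let $\rho_c$ be the non-atomic part of $\rho$, and let $\chi$ be a nontrivial character of $\mathbb T_0$. By dominated convergence,
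$$\mathbb E_\lambda\Bigl|\int\chi(\lambda(S)\theta)\,d\rho_c\Bigr|^2\longrightarrow(\rho_c\times\rho_c)\{(\theta,\theta'):\chi(S^i(\theta-\theta'))=1\text{ for }0\le i\le m-2\}.$$
The character group of $\mathbb T_0$ is $\mathbb Z[X]/(1+X+\dots+X^{m-1})=\mathbb Z[\zeta_m]$. The characters $\chi\circ S^i$ generate a nonzero ideal of this ring, which has finite index. Their common kernel is therefore finite, and the limit above is $0$.

Approximate each $\psi_D$ uniformly by trigonometric polynomials. With probability tending to $1$, the contribution of $\rho_c$ to (2) is then at most $\int\psi_D+\epsilon$ for all $D$. Since also $\Pr[\lambda=0]\to0$, a suitable $\lambda$ exists. ∎

### 3.3 Proof of Proposition 4

We may assume $W\neq0$. If $R$ corrects $T$, then
$$\dim W\le\sum_{P:\ Q^iP\cap R\ne\emptyset\text{ for some }i}\operatorname{rk}_PW,\tag{3}$$
because a transform that vanishes on these pieces vanishes on $R$. Taking $R=\mathbb Z_N$ settles the case $w>1/2$.

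Suppose $w\le m^{-2}$. Let $R$ consist of $|T|$ consecutive residues, with a uniformly random starting point. Each $Q^iP$ lies in an interval of at most $N/B+1$ residues. So $P$ occurs in (3) with probability at most $m(w+1/B)\le2\sqrt w$. Averaging (3) gives the result.

Now suppose $m^{-2}<w\le1/2$. Pick $x_P\in P$ for each piece. Let $\rho$ give $\theta(x_P)$ mass proportional to $\operatorname{rk}_PW$, and take $\lambda$ from Lemma 6. The resultant of $\lambda$ and $1+X+\dots+X^{m-1}$ is nonzero and bounded in terms of $m$. By roughness, $\lambda(Q)$ is prime to $N$.

Put $d=(Q^m-1)/N$. The map $z\mapsto z^{d\lambda(Q)}$ sends $\mathbb F_{Q^m}^*$ onto $\mu_N$, with kernel $\mu_d$. Apply Lemma 5 to the preimage $U$ of $T$, obtaining $E$ and $D$.

For $\tau\in J$, put $b=\lfloor(Q-1)\tau\rfloor$ and $\omega_0=b(Q^m-1)/(Q-1)$. Define
$$R_\tau=\{x\in\mathbb Z_N:d\lambda(Q)x+\omega_0\in E\}.$$

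We claim that $R_\tau$ corrects $T$. Let $c\in C(R_\tau)$ be supported in $T$, and put $c^*(z)=c(z^{d\lambda(Q)})$. The transform of $c^*$ vanishes off the multiples of $d$, and equals $d\,\hat c(x)$ at $d\lambda(Q)x$. So it vanishes on $E-\omega_0$. The monomials with exponents in $E-\omega_0$ span $\mathbb F^U$. Hence $c^*=0$ and $c=0$.

Next,
$$\theta^*(d\lambda(Q)x+\omega_0)=\lambda(S)\theta(x)+\frac b{Q-1}\mathbf 1.$$
Let $|\lambda|_1$ be the sum of the absolute values of the coefficients of $\lambda$. If some $Q^iP$ meets $R_\tau$, the $S$-invariance of $D$ gives
$$\operatorname{dist}(\lambda(S)\theta(x_P)+\tau\mathbf 1,D)\le\frac{|\lambda|_1}B+\frac2{Q-1}\le\xi,$$
for large $B$ and $Q$. Average (3) over $\tau$ and apply Lemma 6:
$$\dim W\le\Bigl(10\operatorname{vol}D+\frac1{2m^2}\Bigr)\sum_P\operatorname{rk}_PW\le(20w+m^{-2})\sum_P\operatorname{rk}_PW.$$
Since $m^{-2}<w\le\sqrt w$, this proves the proposition. ∎

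## 4. Random check sets with few possible values

### 4.1 The tower

Fix primes $q<\ell_1<\dots<\ell_u$. Put $\ell=\ell_u$ and $L=\ell_1\cdots\ell_u$. For $e\ge1$ and $1\le i\le u$, consider the triple $(Q,\ell_i,N)$ with
$$Q=q^{L^{e-1}\ell_1\cdots\ell_{i-1}},\qquad N=\frac{q^{\ell_i^e}-1}{q^{\ell_i^{e-1}}-1}.\tag{4}$$

We have $q^{\ell_i^e}\equiv q\not\equiv1\pmod{\ell_i}$, so $\ell_i\nmid N$. It follows that $q$ has order exactly $\ell_i^e$ modulo every prime factor of $N$. Hence these prime factors exceed $\ell_i^e$, and the lengths in (4) are pairwise coprime. Also, $N$ divides $Q^{\ell_i}-1$ and is prime to $Q-1$. So each triple is a level.

Order the levels lexicographically by $(e,i)$. Any run of consecutive levels then has a product. The $u$ levels with a given $e$ form **round** $e$.

A **block** is the product of $s$ consecutive rounds. Its degree is $k=L^s$. Put
$$K=(1000^u\ell)^s.$$
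We will choose the primes so that $K$ is a small power of $k$.

The parameters are chosen in this order: the primes, then a large $s$, then a large $e_0$. Implied constants in §§4–5 depend only on $q$ and the primes. **From now on we use only rounds after $e_0$.** Thus all levels are as rough as we need in terms of $s$.

### 4.2 Blocks

**Proposition 7.** For every block and all integers $a\ge0$ and $r\ge1$, there is a random check set $R$ such that:

1. $R$ takes at most $2^\Pi$ values, where $\Pi=k^{2su\ell}=2^{O(s^2)}$;
2. $\mathbb E\,\nu(R)\le Kr2^{-a/4}$;
3. $R$ corrects each fixed set of density at most $2^{-a}$ with probability at least $1-2^{-r}$.

*Proof.* Write the block as $(Q,k,N)$. Put $w=2^{-a}$ and $B=k^2$. If $w<1/B$, take $\lfloor wN\rfloor$ consecutive residues, at cost at most $kw\le\sqrt w$. So assume $w\ge1/B$.

Use this value of $B$ at every level. Let $\mathcal P$ now consist of all products $P=\prod_iP_i$ of pieces, one from each of the $us$ levels. Put $P^+=\prod_iP_i^+$. Then $|\mathcal P|\le\Pi$, and Lemma 3 gives $\sum_P\nu(P^+)\le3^{us}$.

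**Step 1: the sum-rank inequality multiplies.** We claim that, for $1/B\le w\le1$, every $\mathbb F_q$-space $W$ supported in a set $T$ of density at most $w$ satisfies
$$\dim W\le160^{us}w^{1/4}\sum_{P\in\mathcal P}\operatorname{rk}_PW.\tag{5}$$

We first note a general fact. For $W\subseteq\bigoplus_iV_i$, let $G_i\subseteq V_i$ be the projection of those elements of $W$ whose earlier components vanish. Then $\dim W=\sum_i\dim G_i$. For any linear maps $\pi_i$ on $V_i$, the same filtration gives
$$\dim\Bigl(\bigoplus_i\pi_i\Bigr)W\ge\sum_i\dim\pi_iG_i.$$
So an inequality $\dim W\le\Gamma\sum_P\dim\pi_PW$ that holds for all subspaces of each summand also holds for all subspaces of the direct sum, with $\pi_P$ acting componentwise.

We prove (5) by induction on the number of levels, with one factor $160$ per level. Proposition 4 covers one level. For the inductive step, split off the first level and let $C'$ be the constant for the remaining levels.

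Put $b_0=\lfloor\log_2(1/w)\rfloor$. For $0\le b<b_0$, let $Y_b$ be the set of rows in which $T$ has density greater than $2^{-b-1}$. Let $Y_{b_0}$ be the set of all rows, and $Y_{-1}=\emptyset$. Then
$$\operatorname{dens}Y_b\le\min(1,2^{b+1}w).$$
Let $W_b$ consist of the words of $W$ supported on rows in $Y_b$. In the rows of $Y_b\setminus Y_{b-1}$, the set $T$ has density at most $2^{-b}$. Proposition 4 and the general fact give
$$\dim W_b-\dim W_{b-1}\le21\cdot2^{-b/2}\sum_{P_1}\dim\{(c_x)_{x\in P_1}:c\in W_b\}.$$
These constituents are supported in $Y_b$. By induction and the general fact, the right side is at most
$$21\cdot2^{-b/2}\,C'\,(2^{b+1}w)^{1/4}\sum_P\operatorname{rk}_PW.$$
Sum over $b$. Since $21\cdot2^{1/4}/(1-2^{-1/4})<160$, this proves (5).

**Step 2: a common set of shifts.** Let $N_i$ and $\kappa_i$ be the parameters of level $i$ of the block. Define
$$\mathcal A=\{x\in\mathbb Z_N:\|Q^nx_i/N_i\|\le\kappa_i\text{ for all }i\text{ and all }n\ge0\}.$$
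Then $Q\mathcal A=\mathcal A$. The field size of each level is a power of $Q$, so $P+\mathcal A\subseteq P^+$ for all $P\in\mathcal P$.

By (4), the order of $Q$ modulo each $N_i$ is at most $\ell^s$. (This is why several primes are used: $\ell^s$ can be much smaller than $k$.) By the pigeonhole principle,
$$|\mathcal A|/N\ge\gamma:=\prod_i\kappa_i^{\ell^s},\qquad\text{and}\qquad\ln(B/\gamma)=O(s^2\ell^s).$$

**Step 3: sampling.** This step follows the usual sampling argument for matroids; compare [Ka]. Put $\Gamma=160^{us}w^{1/4}$. Applying (5) to a word of weight one shows that $\Gamma|\mathcal P|\ge1$. Draw
$$\sigma=\bigl\lceil\Gamma|\mathcal P|\,(r+\ln(B/\gamma))\bigr\rceil$$
members of $\mathcal P$ independently and uniformly. Let $R$ be the union of their enlargements $P^+$ and the interval $\{0,\dots,\lfloor N/B\rfloor-1\}$.

Property 1 is clear. Property 2 holds because, for large $s$,
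$$\mathbb E\,\nu(R)\le\frac1k+2\Gamma\,3^{us}\,(r+\ln(B/\gamma))\le O(s^2)\,(480^u\ell)^s\,r\,w^{1/4}\le Krw^{1/4}.$$

Fix $T$ of density at most $w$. Let $W^{(i)}$ be the space of words supported in $T$ whose transforms vanish on the first $i$ sampled sets $P$. By (5), each sample reduces the dimension by at least a fraction $1/(\Gamma|\mathcal P|)$ in conditional expectation. Therefore
$$\mathbb E\dim_{\mathbb F_Q}W^{(\sigma)}\le2^{-r}\gamma N/B.\tag{6}$$

**Step 4: one surviving word forces many.** We use the multiplication argument behind the Roos bound [Ro, vLW]. Suppose that a nonzero $c\in C(R)$ is supported in $T$. By the BCH bound, $|\operatorname{supp}c|>N/B$.

For $x\in\mathcal A$ and $\alpha\in\mathbb F_{Q^k}$, consider the word
$$y\longmapsto c(y)\operatorname{Tr}_{\mathbb F_{Q^k}/\mathbb F_Q}(\alpha y^x).$$
It lies in $W^{(\sigma)}$, because $Q\mathcal A=\mathcal A$ and $P+\mathcal A\subseteq P^+$. By the linear independence of the Frobenius powers, the $\mathbb F$-span of these words contains $c(y)y^x$ for every $x\in\mathcal A$.

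By averaging, some interval of $|\operatorname{supp}c|$ residues contains at least $\gamma|\operatorname{supp}c|$ elements of $\mathcal A$. The corresponding monomials are independent on $\operatorname{supp}c$. Hence $\dim_{\mathbb F_Q}W^{(\sigma)}\ge\gamma N/B$. By (6) and Markov's inequality, this has probability at most $2^{-r}$. ∎

### 4.3 Windows

Put
$$j=s^3,\qquad A=\lceil16j\log_2K\rceil=O(s^4).$$
A **window** is the product of $j$ consecutive blocks.

**Corollary 8.** Fix $p>0$, and let $s$ be large. Every window has a random check set $R$ such that:

1. $R$ takes at most $V$ values, where $\log_2V=j(A+1)\Pi=2^{O(s^2)}$;
2. $\mathbb E\,\nu(R)\le K^{-2j}$;
3. $R$ corrects each fixed set of density at most $2^{-A}$ with probability at least $1-p$.

*Proof.* Apply Lemma 2 to independent sets from Proposition 7, with $r=A^2$. Property 1 is immediate. The failure probability is at most $(2A+2)^j2^{A-A^2}$, which tends to $0$. The expected cost is at most
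$$(A+1)^j(Kr)^j2^{-(A-2j)/4}\le\bigl(2(A+1)A^2K\bigr)^jK^{-4j}\le K^{-2j},$$
since $K$ grows exponentially in $s$. ∎

## 5. From fixed erasure patterns to minimum distance

Put $t=2^j$. A **superblock** is the product of $t$ consecutive windows. Its degree is $k^{jt}$.

For each level $(Q_i,m_i,N_i)$, fix a set $X_i$ of representatives for the orbits of multiplication by $Q_i$. All nonzero orbits have size $m_i$, so $1\le\nu(X_i)\le1+m_i/N_i$. The lengths grow at least geometrically with the round. We can therefore take $e_0$ so large that
$$\prod_i\nu(X_i)\le2,\tag{7}$$
where the product is over all levels after round $e_0$.

**Proposition 9.** Fix $\varepsilon>0$, and let $s$ be large. Every superblock has a check set $R$ with $\nu(R)\le\varepsilon$ such that $C(R)$ has relative distance at least $K^{-18jt}$.

*Proof.* Let $h=usj$ be the number of levels in a window, and number the levels $1,\dots,th$. Symbols such as $X_{\le i}$ and $X_{>i}$ denote the corresponding products of the sets $X_i$. Put
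$$b=4^\ell,\qquad p=2^{-b-2},\qquad\beta=t^{-2},\qquad M=V+t.$$
We use Corollary 8 with this $p$.

**Colours.** By Dirichlet's theorem, each $x\in X_i$ has an integer $\lambda\in\{1,\dots,b\}$ with $\|\lambda\theta(x)\|<1/4$. Call the least such $\lambda$ the *colour* of $x$. By roughness, it is prime to $N_i$.

Suppose that a nonzero word of level $i$ has a transform whose nonzero values on $X_i$ all occur at one colour $\lambda$. Then the transform vanishes at $\lambda^{-1}z$ for every integer $z\in[N_i/4,3N_i/4]$. By the BCH bound,
$$\text{such a word has density at least }1/2.\tag{8}$$

**The checks.** We let $R$ be the union of two kinds of sets.

*(I)* For each level $i$, include
$$X_{<i}\times\{0,\dots,\lfloor\beta N_i\rfloor-1\}\times X_{>i}.$$

*(II)* Window $g$ is preceded by $n_g=(g-1)h$ levels. For each string $z$ of at most $n_g$ colours, draw an independent check set $R_{g,z}$ for window $g$ from Corollary 8. Let $X^z$ be the set of $x\in X_{\le n_g}$ whose colour string begins with $z$. Include
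$$X^z\times R_{g,z}\times X_{>gh}.$$

By (7), the sets (I) cost at most $2\ell\beta th=2\ell h/t$ in total.

For fixed $g$ and a fixed length of $z$, the sets $X^z$ partition $X_{\le n_g}$. So the sets (II) have expected total cost at most $2t^2hK^{-2j}$. With probability at least $1/2$, their cost is at most
$$4t^2hK^{-2j}=4h(2/K)^{2j}.$$
In that event $\nu(R)\le\varepsilon$, for large $s$.

**A property of the samples.** We claim that the following holds with probability greater than $1/2$.

> $(*)$ For every window $g$ and every set $T$ of its positions with $\operatorname{dens}T\le2^{-A}$, every prefix-closed set of at least $M$ strings contains a string $z$ such that $R_{g,z}$ corrects $T$.

Fix $g$. A set $T$ matters only through the collection of values of the random check set that fail to correct it. There are at most $2^V$ such collections, and each has probability at most $p$.

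It suffices to consider prefix-closed sets of exactly $M$ strings. There are at most $2^{bM}$ of these, since each is determined by listing the children of its nodes in breadth-first order. So $(*)$ fails with probability at most
$$t\,2^V2^{bM}p^M=t\,2^{V-2M}<1/2.$$
Fix samples for which both $(*)$ and $\nu(R)\le\varepsilon$ hold.

**Distance.** Call a word on the first $g$ windows *admissible* if it satisfies the checks (I) and (II) belonging to those windows, with all factors after level $gh$ deleted. Products of the sets $X_i$ are complete. So if we fix the position in window $g$, the resulting row of an admissible word is admissible on the first $g-1$ windows.

We prove by induction on $g$ that every nonzero admissible word $c$ has density at least
$$\delta_g=2^{-g(A+h)}\beta^{\,h+\log_2M}.$$
For $g=0$, the word is a nonzero scalar and has density $1$.

Let $g\ge1$, and let $T$ be the set of positions in window $g$ whose rows are nonzero. If $\operatorname{dens}T>2^{-A}$, then $\operatorname{dens}c\ge2^{-A}\delta_{g-1}\ge\delta_g$. So assume $\operatorname{dens}T\le2^{-A}$.

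For $x\in X_{\le i}$, the constituent $c_x$ is a word on levels $i+1,\dots,gh$. Call $x$ *live* if $c_x\ne0$. The empty tuple is live, and prefixes of live tuples are live. By completeness, every live tuple of length $i<gh$ has a live child $(x,x')$ with $x'\in X_{i+1}$.

Consider the rows of $c_x$ in the direction of level $i+1$. Their transforms vanish on the interval in (I). They also vanish at each $x'\in X_{i+1}$ for which $(x,x')$ is not live. By (1), the BCH bound and (8), every live child satisfies
$$\operatorname{dens}c_x\ge\begin{cases}\frac12\operatorname{dens}c_{(x,x')}&\text{if all live children of }x\text{ have the same colour},\\ \beta\operatorname{dens}c_{(x,x')}&\text{always.}\end{cases}\tag{9}$$

Let $\mathcal Z$ be the set of colour strings of live tuples of length at most $n_g$. It is prefix-closed. For each $z\in\mathcal Z$ there is a live $x\in X^z$. The constituent $c_x$ is a nonzero word of window $g$. It is supported in $T$, and by (II) it lies in $C(R_{g,z})$. So $R_{g,z}$ does not correct $T$. By $(*)$, we conclude that $|\mathcal Z|<M$.

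For a live tuple $x$ of length at most $n_g$, let $\Sigma(x)$ be the nonempty set of colour strings of its live extensions of length $n_g$. Passing to a live child replaces $\Sigma(x)$ by a subset. Children of different colours give disjoint subsets.

Walk from the empty tuple to a live tuple of length $n_g$. Whenever the live children have more than one colour, choose a child that at least halves $|\Sigma(x)|$. This happens at most $\log_2M$ times. Then continue through any live children for the last $h$ levels, ending at a nonzero scalar. Applying (9) along the walk gives
$$\operatorname{dens}c\ge2^{-n_g}\beta^{\,h+\log_2M}\ge\delta_g.$$
This completes the induction.

Finally, $\log_2M=2^{O(s^2)}$, whereas $t=2^{s^3}$. Also $h\le j\log_2K$. For large $s$ we obtain
$$\log_2(1/\delta_t)=t(A+h)+2j(h+\log_2M)\le t(A+h+1)\le18jt\log_2K.\qquad∎$$

## 6. Proof of Theorem 1

We may assume $\eta<1$. Put $\varepsilon=\eta/7$.

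**Choice of parameters.** Let $\ell_1,\dots,\ell_u$ be the first $u$ primes above $q$. Then $\ell\le2^uq$ by Bertrand's postulate, and $L\ge u!$. So we can fix $u$ with
$$\frac{18\log K}{\log k}=\frac{18\log(1000^u\ell)}{\log L}<\varepsilon.$$
Now fix a large $s$, and then a large $e_0$.

A superblock has $f=sjt$ rounds and degree $k_*=L^f$. By Proposition 9, every superblock has a check set of cost at most $\varepsilon$ that corrects all sets of density at most $k_*^{-\varepsilon}$.

All these parameters now stay fixed, and $e\to\infty$. Take the first $g=\lfloor(e-e_0)/f\rfloor$ consecutive superblocks after round $e_0$.

**Combining the superblocks.** Let $X^i$ be a set of orbit representatives for superblock $i$. Since a complete set meets every orbit, (7) shows that $X=\prod_iX^i$ has $\nu(X)\le2$. Any check set of superblock $i$ can be replaced by a subset of $X^i$, without changing its code or increasing its cost.

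Put $a_0=\lceil\varepsilon\log_2k_*\rceil$ and $a_1=\lceil\log_2(k_*/\varepsilon)\rceil$. Define $R^i_a\subseteq X^i$ as follows.

* For $a<a_0$, take all of $X^i$.
* For $a_0\le a<a_1$, take one fixed set from Proposition 9.
* For $a\ge a_1$, take the representatives of $\lfloor2^{-a}N^{(i)}\rfloor$ consecutive residues, where $N^{(i)}$ is the length of the superblock. The cost is at most $k_*2^{-a}\le\varepsilon2^{a_1-a}$.

In each case, $R^i_a$ corrects all sets of density at most $2^{-a}$.

For $x\in X^i$, let $\alpha_i(x)=\max\{a:x\in R^i_a\}$. Since $\nu(X^i)\ge1$, a uniformly random $x\in X^i$ lies in $R^i_a$ with probability at most $\nu(R^i_a)$. As $s$ is large,
$$\mathbb E\,\alpha_i\le a_0+\varepsilon a_1+\sum_{a\ge a_1}a\,\varepsilon2^{a_1-a}=a_0+\varepsilon(3a_1+2)\le5\varepsilon\log_2k_*-2.$$
In the same way, $\mathbb E\,\alpha_i^2$ is bounded independently of $i$.

Apply Lemma 2 to the $g$ superblocks, with $p=0$ and with $A'=\lceil6\varepsilon g\log_2k_*\rceil$ in place of $A$. We get a check set $R$ that corrects all sets of density at most $2^{-A'}$, and
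$$R\subseteq\Bigl\{x\in X:\sum_i\alpha_i(x_i)\ge A'-2g\Bigr\}.$$
For uniformly random $x\in X$, the summands are independent. The threshold exceeds the mean of the sum by at least $\varepsilon g\log_2k_*$. Chebyshev's inequality gives $\nu(R)=O(1/g)$.

**The last factor.** As in [BJ], we finish with one very long factor. Let $N$ be the product of the lengths of the $g$ superblocks. Put $n=q^{L^e}-1$ and $N'=n/N$.

We check that $\gcd(N,N')=1$. Let a prime $p$ divide one of the level lengths
$$\frac{q^{\ell_i^a}-1}{q^{\ell_i^{a-1}}-1}.$$
Then $p>\ell$ by roughness, and $p\nmid q^{\ell_i^{a-1}}-1$. Also
$$\frac{n}{q^{\ell_i^a}-1}\equiv\frac{L^e}{\ell_i^a}\not\equiv0\pmod p.$$
So $p\nmid N'$.

We may therefore append the stage $(q^{L^{e_0+gf}},k',N')$, where $k'=L^{e-e_0-gf}<k_*$. The full product is the stage $(q^{L^{e_0}},L^{e-e_0},n)$. In it, take the check set
$$R^*=(R\times\mathbb Z_{N'})\ \cup\ \bigl(X\times\{0,\dots,\lfloor N'/e\rfloor-1\}\bigr).$$
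Its cost is at most $k_*\nu(R)+2k_*/e=O(1/e)$.

Let $c\in C(R^*)$ be nonzero. Its nonzero rows lie in $C(R)$, so they have density greater than $2^{-A'}$. Since $X$ is complete, some constituent $c_x$ with $x\in X$ is nonzero. By the BCH bound, it has density greater than $1/e$. By (1),
$$\operatorname{dens}c\ge\frac{2^{-A'}}{e}\ge\frac{L^{-6\varepsilon e}}{2e}.$$

Let $C_e$ consist of the $\mathbb F_q$-valued words of $C(R^*)$. It is a linear cyclic code of length $n$ over $\mathbb F_q$. Each check imposes at most $L^e$ linear conditions over $\mathbb F_q$, so the rate of $C_e$ is at least
$$1-L^{e_0}\nu(R^*)=1-O(1/e).$$
Finally, $\log n=\Theta(L^e)$ and $\eta=7\varepsilon$. So the relative distance of $C_e$ is at least $(\log n)^{-\eta}$ for all large $e$. ∎
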